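\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Xsp}{\tilde{X}_{0}^{sp}}
\newcommand{\cX}{\tilde{X}_{0}^{*}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fc}{\mathsf{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Mirrors of Reye congruences]{Determinantal Calabi-Yau Varieties and Mirrors of Reye Congruences in All Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

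\begin{abstract}
Hosono and Takagi constructed the mirror of the three dimensional Reye congruence by resolving a special complete intersection in $\PP^4\times\PP^4$. They predicted a second mirror, a crepant resolution of a special double quintic symmetroid. We extend their resolution and its mirror Hodge numbers to all dimensions. In every odd dimension $d\ge3$ we obtain two non-birational Calabi-Yau manifolds whose Hodge diamonds are mirror to that of the Reye congruence. One of them is birational to the special double symmetroid. For $d=3$ we prove the prediction, and we show that the two mirrors are Fourier-Mukai partners by means of an orbifold group of order eleven. For $d\ge11$ the special double symmetroid itself has no crepant resolution.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

A Reye congruence $X$ in dimension three is a Calabi-Yau threefold attached to five quadrics in $\PP^4$. It is the quotient of a complete intersection in $\PP^4\times\PP^4$ by a free involution. The same quadrics define a second Calabi-Yau threefold $Y$, a double covering of their Hessian quintic \cite{HT1}. The threefolds $X$ and $Y$ are derived equivalent but not birational \cite{HT3}, \cite{Re}.

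In \cite{HT2}, Hosono and Takagi looked for the mirror of this picture among special determinantal quintics. They resolved a special complete intersection $\Xsp$ and found the Hodge numbers $(52,2)$ by computer-assisted calculations. A free quotient then gave a mirror $X^*$ of $X$, which had been described torically in \cite{HT1}. They expected the corresponding double covering $Y_{sp}$ to have a crepant resolution with Hodge numbers $(26,1)$, either birational to $X^*$ or a Fourier-Mukai partner of it. To our knowledge both the existence and this alternative have remained open. In higher dimensions, the theorem of Batyrev and Borisov \cite{BB} covers the stringy Hodge numbers of the complete intersections, but not those of the quotients or the double coverings. Rennemo \cite{Re} gives a partner of $X$ in every odd dimension, which is in general a category of Clifford modules rather than a manifold.

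In this paper we answer both questions, and we construct the mirrors $X^*$ and $Y^*$ as smooth projective varieties in all odd dimensions. No computer calculation is used.

\medskip

The paper is arranged as follows. Section 2 fixes the notation and states the results. In Section 3 we resolve $\Xsp$, and in Section 4 we determine the Hodge numbers of the resolution and of $X^*$. We construct $Y^*$ in Section 5 and determine its Hodge numbers in Section 6. Section 7 treats crepant resolutions of $Y_{sp}$ and the derived equivalence.

\section{\textbf{Backgrounds and summary of main results}}

\subsection{Reye congruences and double symmetroids}
We fix $n\ge5$, set $d=n-2$, and read indices modulo $n$. A Calabi-Yau manifold is a smooth projective variety with trivial canonical bundle and $h^i(\mathcal O)=0$ for $0<i<\dim$.

Let $\tilde X_0\subset\PP^{n-1}\times\PP^{n-1}$ be a smooth complete intersection of $n$ divisors ${}^tzA_lw=0$. If the $A_l$ are general symmetric matrices, we write $\tilde X$ for it. Then $\sigma:(z,w)\mapsto(w,z)$ acts freely, and for odd $n$ we call $X=\tilde X/\langle\sigma\rangle$ the Reye congruence of dimension $d$.

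For a family of symmetric $n\times n$ matrices $A$, the equations
\begin{equation}\label{eq:cover}
\xi\,{}^t\xi=\operatorname{adj}A,\qquad A\xi=0\qquad(\xi\in\CC^n)
\end{equation}
define a double covering of $\{\det A=0\}$. For odd $n$ we projectivize it by giving $\xi$ the weight $(n-1)/2$.

\subsection{The special family}
Following \cite{HT2}, where $n=5$, we define $\Xsp$ by
\[
f_l={}^tzA_lw=z_lw_l+a\,z_{l+1}w_l+b\,z_lw_{l+1}=0\qquad(l=1,\dots,n).
\]
We assume throughout that
\begin{equation}\label{eq:dis}
ab\prod_{\mu^n=\nu^n=1}(1+\mu a+\nu b)\ne0 .
\end{equation}
With $A_\lambda=\sum\lambda_lA_l$ we set
\[
U_{sp}=\{A_\lambda w=0\}\subset\PP^{n-1}_\lambda\times\PP^{n-1},\qquad
H_{sp}=\{\det A_\lambda=0\}\subset\PP^{n-1}_\lambda .
\]
When $n$ is odd and $a=b$, we denote by $Y_{sp}\to H_{sp}$ the covering (\ref{eq:cover}).

\medskip
\noindent\textbf{Main Result 1.} (Theorems \ref{thm:res}, \ref{thm:hodge0}) \textit{For every $n\ge5$ there is a projective crepant resolution $\cX\to\Xsp$. It is a Calabi-Yau manifold with $h^{p,q}(\cX)=h^{d-p,q}(\tilde X_0)$ for all $p,q$.}

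\medskip
\noindent\textbf{Main Result 2.} (Theorems \ref{thm:hodgeX}, \ref{thm:Y}, \ref{thm:hodgeY}) \textit{Let $n\ge5$ be odd and $a=b$. Then $\sigma$ acts freely on $\cX$, and $X^*=\cX/\langle\sigma\rangle$ is a Calabi-Yau manifold. There is also a Calabi-Yau manifold $Y^*$ birational to $Y_{sp}$. They satisfy
\[
h^{p,q}(X^*)=h^{p,q}(Y^*)=h^{d-p,q}(X)\quad\text{for all }p,q .
\]
Moreover $\pi_1(X^*)=\ZZ_2$ and $\pi_1(Y^*)=1$, so they are not birational.}

\medskip
\noindent\textbf{Main Result 3.} (Theorem \ref{thm:FM}, Proposition \ref{pro:no}) \textit{For $n=5$ the threefold $Y_{sp}$ has a projective crepant resolution. Every such resolution has $(h^{1,1},h^{2,1})=(26,1)$ and is derived equivalent, but not birational, to $X^*$. For odd $n\ge13$ the variety $Y_{sp}$ has no crepant resolution.}

\medskip
The first part of Main Result 3 settles the problem posed at the end of \cite[Sect.~2]{HT2}. The second part shows that the passage to a birational model in Main Result 2 cannot be avoided. Two questions are not decided here: whether $X^*$ and $Y^*$ are derived equivalent for $n\ge7$, and whether $Y_{sp}$ has a crepant resolution for $n=7,9,11$.

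\section{\textbf{Crepant resolutions $\cX\to\Xsp$}}

\subsection{A toric lemma}
For a lattice polytope $\Pi$, let $V_\Pi$ be the Gorenstein toric variety whose fan is the cone over $\Pi$. We call $\Pi$ \emph{compressed} if it is defined by integral affine inequalities $\ell\ge0$, where each $\ell$ takes only the values $0,1$ at the vertices. The next lemma is a global form of the well-known unimodularity of the pulling triangulations of such polytopes (see \cite{Su}).

\begin{lem}\label{lem:pull}
Let $V$ be a normal projective variety with reduced Weil divisors $D_1,\dots,D_m$. Suppose that each germ of $V$ is analytically $(V_\Pi\times\CC^k,0)$ with $\Pi$ compressed or empty, and that the $D_\alpha$ through the point correspond bijectively to the toric prime divisors. Blow up the strict transforms of $D_1,\dots,D_m$ in turn, normalizing each time. The result is a projective crepant resolution of $V$.
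\end{lem}
\begin{proof}
Let $\Gamma$ be the cone over $\Pi$ and $v$ a vertex. The ideal of the corresponding divisor is generated by the monomials $u\in\Gamma^\vee$ with $u(v)\ge1$. For $x\in\Gamma$ these satisfy $u(x)\ge\max\{c\mid x-cv\in\Gamma\}$, with equality for one of the defining functions $\ell$. Hence the normalized blow-up subdivides $\Pi$ into the pyramids with apex $v$ over the facets not containing $v$. These have height one, are compressed, and have no new vertices. Later subdivisions of such a pyramid are again pyramids of height one with apex $v$. At the end, each cell is a pyramid of height one with respect to each of its vertices, that is, a unimodular simplex.
\end{proof}

\subsection{A model in $(\PP^1)^n$}
Let $\mathbb L\subset\PP^2$ be the line $\fa+\fb+\fc=0$, and put
\[
\bar X=\Bigl\{a^{-n}\prod\fa_l=b^{-n}\prod\fb_l=\prod\fc_l\Bigr\}\subset\mathbb L^n .
\]
Let $X^\circ\subset\Xsp$ be the part where all $z_l,w_l$ are nonzero. The formula
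$[\fa_l:\fb_l:\fc_l]=[az_{l+1}/z_l:bw_{l+1}/w_l:1]$
identifies $X^\circ$ with the part of $\bar X$ where no coordinate vanishes.

\begin{prop}\label{pro:Xbar}
1) $X^\circ$ is smooth. At any other point, $\bar X$ is locally $V_\Pi\times\CC^k$ with $\Pi$ a product of three simplices. The variety $\bar X$ is normal and irreducible, and $K_{\bar X}=0$.

2) $\Xsp$, $U_{sp}$ and $H_{sp}$ are integral complete intersections birational to $\bar X$.
\end{prop}
\begin{proof}
1) On $X^\circ$ set $\fc_l=1$. The forms $\sum d\fa_l/\fa_l$ and $\sum d\fb_l/\fb_l=-\sum d\fa_l/\fb_l$ are dependent only if the $n$ points of $\mathbb L$ coincide. This is excluded by (\ref{eq:dis}).

At any other point let $I,J,K$ be the sets of indices where $\fa_l,\fb_l,\fc_l$ vanish, respectively. They are disjoint and nonempty. After absorbing units, the equations become $\prod_I\fa_i=\prod_J\fb_j=\prod_K\fc_k$ in independent coordinates. This complete intersection is smooth in codimension one, hence normal. It is the toric variety of the cone
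\begin{equation}\label{eq:cone}
\Bigl\{(\alpha,\beta,\gamma)\in\mathbb R_{\ge0}^I\times\mathbb R_{\ge0}^J\times\mathbb R_{\ge0}^K\Bigm|\sum\alpha_i=\sum\beta_j=\sum\gamma_k\Bigr\}.
\end{equation}
As an intersection of two divisors of degree $(1,\dots,1)$, $\bar X$ is connected and $K_{\bar X}=0$.

2) The matrix $M(w)=(A_1w\cdots A_nw)$ has diagonal entries $w_l+bw_{l+1}$ and cyclic subdiagonal entries $aw_l$. Its projectivized left and right kernels are $\Xsp$ and $U_{sp}$. The hypersurface $\{\det M=0\}$ contains no coordinate hyperplane, and its torus part is $X^\circ$. Hence it is integral. Both kernels map isomorphically onto it where the corank is one.

Corank $k\ge2$ requires at least $k$ zeros among the $w_l$ and at least $k$ zeros on the diagonal. On a stratum where exactly $k$ of the $w_l$ vanish, at most $k-1$ diagonal entries vanish identically. So the corank $k$ locus has dimension at most $n-2-k$, and its preimages have dimension less than $d$. This proves the claim for $\Xsp$ and $U_{sp}$. Finally, $U_{sp}$ maps onto $H_{sp}$ with linear fibers. So $H_{sp}$ is a hypersurface and the general corank is one. Over the corank one locus this map is an isomorphism.
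\end{proof}

\begin{thm}\label{thm:res}
There is a projective crepant resolution $\cX\to\Xsp$. When $a=b$, the involution $\sigma$ lifts to a free involution of $\cX$.
\end{thm}
\begin{proof}
Let $\bar X'$ be the normalized graph of $\bar X\dashrightarrow\Xsp$. Locally the ratios of the $z_l$, and those of the $w_l$, are monomials times units. So $\bar X'$ subdivides (\ref{eq:cone}) into the cones on which given coordinates $z_l$ and $w_m$ have the least order. Such a cone is defined by
\begin{equation}\label{eq:cell}
\sum_{s=l}^{l+e}(\alpha_s-\gamma_s)\ge0,\qquad\sum_{s=m}^{m+e}(\beta_s-\gamma_s)\ge0\qquad(0\le e<n).
\end{equation}

Regard a lattice point of this cone as three multisets of indices. List $\alpha$ and $\gamma$ in the cyclic order starting from $l$. The first inequalities say that each entry of $\alpha$ comes no later than the corresponding entry of $\gamma$. Match $\beta$ with $\gamma$ in the same way, starting from $m$. This writes the point as a sum of vertices $(e_i,e_j,e_k)$, each satisfying (\ref{eq:cell}). Thus there are no new rays. The left hand sides in (\ref{eq:cell}) are $0$ or $1$ at these vertices, so the cells are compressed.

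Now apply Lemma \ref{lem:pull} to $\bar X'$ and the strict transforms of $D_{ijk}=\{\fa_i=\fb_j=\fc_k=0\}$. We obtain a smooth projective $\cX$ with trivial canonical bundle and a birational morphism to $\Xsp$. This morphism is crepant, since $\omega_{\Xsp}$ is trivial.

If $a=b$, then $\sigma$ exchanges $\fa_l$ and $\fb_l$. It exchanges the disjoint divisors $D_{ijk}$ and $D_{jik}$, which we blow up consecutively. Hence $\sigma$ lifts. At a fixed point on $\bar X$ all $\fa_l$ would be nonzero, hence all $\fc_l$ too. Every component would then be $[1:1:-2]$, contrary to (\ref{eq:dis}).
\end{proof}

The local models above do not depend on $(a,b)$. So the $\cX$ form a smooth projective family over the set (\ref{eq:dis}).

\subsection{Singularities and fundamental groups}

\begin{lem}\label{lem:cover}
Let $A$ be a symmetric matrix of functions on a smooth variety, such that $H=\{\det A=0\}$ is a normal hypersurface. Then the covering (\ref{eq:cover}) is normal. It is \'etale over the corank one locus, whose complement has codimension at least two in $H$. It has one point over each point of this complement.
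\end{lem}
\begin{proof}
At a corank one point some diagonal cofactor is a unit, and we adjoin its square root. Points of higher corank are singular on $H$, and there $\xi=0$. The algebra of the covering is a quotient of the Cohen-Macaulay module $\mathcal O_H\oplus\operatorname{coker}A$. Both have rank two, so they coincide, and Serre's criterion applies.
\end{proof}

\begin{prop}\label{pro:sing}
$\Xsp$, $U_{sp}$, $H_{sp}$ and $Y_{sp}$ are irreducible, have trivial canonical bundle, and have rational Gorenstein singularities. All resolutions of $\Xsp$ and $Y_{sp}$ are simply connected.
\end{prop}
\begin{proof}
Let $\pi:V'\to V$ resolve one of the first three varieties. Since $V'$ is birational to $\cX$, the subsheaf $\pi_*\omega_{V'}\subset\omega_V=\mathcal O_V$ has a nonzero section. So it equals $\omega_V$, and $V$ is normal with rational singularities by Kempf's criterion. These properties pass to $Y_{sp}$ by Lemma \ref{lem:cover}. Note that $Y_{sp}$ is connected, because $A_1$ has corank at least two.

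We use the Lefschetz theorem of \cite[II.1.2]{GM}: if a smooth connected variety $W$ is quasi-finite over $\PP^N$, and $L$ is any linear subspace with $\dim W-\operatorname{codim}L\ge2$, then the preimage of a small neighborhood $L_\delta$ is connected and has the same fundamental group as $W$. For the Segre variety this gives $\pi_1(\Xsp)=1$.

Next let $\mathfrak Y$ be the covering (\ref{eq:cover}) for the projective space of all symmetric matrices, and let $W$ be its corank one part. Write $A={}^tgg$ with $g$ an $(n-1)\times n$ matrix of rank $n-1$, and let $\xi$ consist of the signed maximal minors of $g$. This presents $W$ as the free quotient of a simply connected space by the connected group $\CC^*\cdot SO(n-1)$. So $\pi_1(W)=1$.

Take $L=\PP^{n-1}_\lambda$. The preimage of $L_\delta$ in $\mathfrak Y$ is normal and retracts onto $Y_{sp}$. Its fundamental group is a quotient of that of its intersection with $W$. Hence $\pi_1(Y_{sp})=1$. Resolutions of log terminal varieties preserve the fundamental group \cite{Ta}.
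\end{proof}

\section{\textbf{Hodge numbers of $\cX$ and $X^*$}}

Put $U_l=z_{l+1}/z_l$ and $V_l=w_{l+1}/w_l$. Then $X^\circ$ is defined by the $n$ equations $F_l=1+aU_l+bV_l=0$ in the torus $\mathbb T=\{\prod U_l=\prod V_l=1\}$.

\begin{thm}\label{thm:hodge0}
We have $h^{p,q}(\cX)=h^{d-p,q}(\tilde X_0)$ for all $p,q$.
\end{thm}
\begin{proof}
We may assume that $(a,b)$ is general. Then $X^\circ$ is the torus part of the Batyrev-Borisov mirror of $\tilde X_0$, with its coefficients normalized by rescaling (cf.\ \cite[Sect.~2]{HT1}). By \cite{BB}, the stringy $E$-function of this mirror is $(-u)^dE(\tilde X_0;u^{-1},v)$. This function is the same for birational projective varieties with canonical singularities and trivial canonical bundle \cite{Ba1}.
\end{proof}

In the rest of this section $n$ is odd and $a=b$. For a variety $V$ with an action of $\sigma$, let $E^\sigma(V)$ be the Hodge-Deligne polynomial of $H^*_c(V)$, with dimensions replaced by traces of $\sigma$. It is additive and multiplicative. We write $t=uv$.

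\begin{lem}\label{lem:trace}
In total degree greater than $d$, $E^\sigma(\cX)$ agrees with $t^d+t^{d-2}+\cdots$.
\end{lem}
\begin{proof}
The involution permutes the strata $(I,J,K)$ of $\bar X\setminus X^\circ$ freely. Hence $E^\sigma(\cX)=E^\sigma(X^\circ)$. We use the Cayley trick of \cite{DK}. Let
\[
Z=\Bigl\{\sum\lambda_lF_l=0\Bigr\}\subset\mathbb T'=\mathbb T\times(\CC^*)^n/\CC^* .
\]
This hypersurface is smooth, because $X^\circ$ is a smooth complete intersection. Its $3n$ monomials fall into three groups, and their relations are generated by the equality of the three products. A proper face of the Newton polytope omits a monomial from each group, so its monomials are independent. Thus $Z$ is nondegenerate, with Newton polytope of full dimension $3n-3$.

By the Lefschetz theorem of \cite{DK}, the Gysin map $H^k_c(Z)\to H_c^{k+2}(\mathbb T')$ is bijective for $k>3n-4$. It commutes with $\sigma$. Since $H^k_c$ has weights at most $k$, the difference $tE^\sigma(Z)-E^\sigma(\mathbb T')$ has total degree at most $3n-2$.

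Over the stratum of $\mathbb T$ where exactly $s$ given $F_l$ vanish, $Z$ is equivariantly a product. Its fiber has polynomial $t^{-1}\bigl((t-1)^{n-1}+(-1)^{n-s}(t-1)^s\bigr)$. With $X_S=\{F_l=0,\ l\in S\}\subset\mathbb T$, we obtain
\[
tE^\sigma(Z)-E^\sigma(\mathbb T')=\sum_S(-1)^{n-|S|}t^{|S|}E^\sigma(X_S).
\]
If $s=|S|<n$, then $X_S$ is a product of $s$ thrice punctured lines and $n-1-s$ copies of $(\CC^*)^2$. So $E^\sigma(X_S)=t^s(t^2-1)^{n-1-s}$. By the binomial theorem the right hand side equals $t^nE^\sigma(X^\circ)-(1+t^2+\cdots+t^{2n-2})$. The claim follows.
\end{proof}

\begin{thm}\label{thm:hodgeX}
$X^*=\cX/\langle\sigma\rangle$ is a Calabi-Yau manifold with $\pi_1(X^*)=\ZZ_2$ and $h^{p,q}(X^*)=h^{d-p,q}(X)$.
\end{thm}
\begin{proof}
By the Lefschetz theorem and Theorem \ref{thm:hodge0}, both $\tilde X$ and $\cX$ have cohomology only of types $(p,p)$ and $(p,d-p)$. On both, the trace of $\sigma$ on $H^{p,p}$ is $1$ if $\min(p,d-p)$ is even, and $0$ otherwise. For $\tilde X$ this is read from $\PP^{n-1}\times\PP^{n-1}$. For $\cX$ it follows from Lemma \ref{lem:trace} and Poincar\'e duality.

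Since $\sigma$ is free and $d$ is odd, the holomorphic Lefschetz formula for $\Omega^p$ gives the same trace on $H^{p,d-p}$. So $H^{p,q}(\cX)$ and $H^{d-p,q}(\tilde X)$ have equal dimensions and equal traces, hence invariant parts of equal dimension. In particular $\sigma$ preserves the holomorphic $d$-form. The fundamental group follows from Proposition \ref{pro:sing}.
\end{proof}

\section{\textbf{The Calabi-Yau manifold $Y^*$}}

In this section and the next, $n$ is odd and $a=b$. We resolve the total space of the coverings for all values of $a$ first, and pass to a fiber afterwards.

\subsection{Periodic Jacobi matrices}
Consider a cycle with vertices $l\in\ZZ_n$, in which the edge $l$ joins $l$ and $l+1$. Let $A=A(\beta,\gamma)$ be the symmetric matrix with $A_{ll}=\gamma_l$, $A_{l,l+1}=A_{l+1,l}=\beta_l$, and zeros elsewhere. The diagonal torus $(\CC^*)^n$ acts by
\[
A\mapsto\mu A\mu,\qquad\xi\mapsto\det(\mu)\,\mu^{-1}\xi .
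\]
The element $-1$ acts trivially. Let $T$ be the GIT quotient of $\CC^{2n}$ for a general rational weight $\theta$ close to $(1,\dots,1)$. It is a projective toric variety of dimension $n$, and all semistable points have finite stabilizers.

Let $C_l$, $D_l$ and $\cH$ be the divisors on $T$ defined by $\gamma_l$, $\beta_l$ and $\det A$. Put $C=\sum C_l$ and $D=\sum D_l$. Since $\prod\gamma_l$, $\prod\beta_l$ and $\det A$ have the same weight, $f=\prod\gamma_l/\prod\beta_l$ is a rational function on $T$, and
\begin{equation}\label{eq:K}
K_T+\cH+D\sim0 .
\end{equation}

The hypersurface $\{\det A=0\}\subset\CC^{2n}$ is smooth at corank one points. If all $\beta_l\neq0$, a kernel vector is determined by two consecutive entries, so the corank is at most two. At such a point of corank two, the matrices of our family restrict to all quadratic forms on the kernel. There the hypersurface is locally $y_1y_2=y_3^2$, and the covering is the smooth one, $y=(\xi_1^2,\xi_2^2,\xi_1\xi_2)$. If exactly one $\beta_l$ vanishes, the corank is at most one. Also $\det A\not\equiv0$ on $\{\beta_i=\beta_j=0\}$.

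Hence the hypersurface is normal. By Lemma \ref{lem:cover} we obtain a normal irreducible double covering $\cY\to\cH$. Away from $D$, the variety $\cY$ is smooth and the covering is \'etale in codimension one.

\begin{lem}\label{lem:interior}
The part of $\cY$ over $\{f=a^{-n}\}\setminus D$ is isomorphic to $Y_{sp}\cap\{\prod\lambda_l\ne0\}$, and it is smooth.
\end{lem}
\begin{proof}
Solving $\mu_{l+1}/\mu_l=a\gamma_l/\beta_l$ brings $A$ to the form $A_\lambda$, uniquely up to a scalar. This gives the isomorphism.

Suppose that $z,w\in\ker A_\lambda$ are nonzero and that all $f_l(z,w)$ vanish. Put $\fa_l=a\lambda_lz_{l+1}w_l$, $\fb_l=a\lambda_lz_lw_{l+1}$ and $\fc_l=\lambda_lz_lw_l$. Then
\[
\fa_l+\fb_l+\fc_l=\fa_{l-1}+\fb_l+\fc_l=\fa_l+\fb_{l-1}+\fc_l=0 .
\]
So these numbers do not depend on $l$, and $\fa^n=\fb^n=a^n\fc^n$. By (\ref{eq:dis}) they vanish. If $z_l\ne0$, then $w_l=w_{l+1}=0$ and hence $w=0$, a contradiction.

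Since $\dim\ker A_\lambda\le2$, every element of $S^2\ker A_\lambda$ is a product $zw$. So the $A_l$ span all quadratic forms on $\ker A_\lambda$, and smoothness follows as above.
\end{proof}

For distinct edges $i,j$, the \emph{arc} $P=(i,j)$ is the set of vertices $i+1,\dots,j$. We call it odd or even according to its cardinality. Exactly one of $(i,j)$ and $(j,i)$ is odd. With $A_P$ the principal submatrix on $P$, we set
\[
Z_P=\{\beta_i=\beta_j=\det A_P=0\}\subset\cH .
\]
We shall blow up the $Z_P$ for odd $P$.

\subsection{Local geometries}
Put $J(y)=\left(\begin{smallmatrix}y&-1\\1&0\end{smallmatrix}\right)$ and $N(m)=\left(\begin{smallmatrix}1&0\\0&m^2\end{smallmatrix}\right)$. For $r\ge1$ cyclically ordered \emph{sites} we define
\[
\Theta(y,m)=\tr\bigl(J(y_1)N(m_1)\cdots J(y_r)N(m_r)\bigr)-2m_1\cdots m_r .
\]
For $r=1$ this is $y_1-2m_1$, and for $r=2$ it is $y_1y_2-(m_1+m_2)^2$. The classical transfer matrix formula reads $\det A=\Theta(\gamma,-\beta)$.

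For a run $B=(k,\dots,k')$ of consecutive sites, put $g_B=J(y_k)N(m_k)\cdots J(y_{k'})$. Its first row is $(K_B,-\partial K_B/\partial y_{k'})$, where $K_B$ is the symmetric tridiagonal determinant with diagonal $y_k,\dots,y_{k'}$ and off-diagonal $m_k,\dots,m_{k'-1}$. We set $K_\emptyset=1$.

Let $T'$ be obtained from $T$ by blow-ups with centers over $D$. Primes denote strict transforms, except that $D'$ is the reduced preimage of $D$.

\begin{defn}
A \emph{presentation} at $o\in\cH'\cap D'$ consists of the following data:
\begin{itemize}
\item a set $S$ of edges and an isomorphism of germs $(T',o)\cong(\CC^n,0)/G_S$, where $G_S$ changes the signs of an even number of coordinates $x_s$ $(s\in S)$ and fixes the other coordinates;
\item $r\ge1$ sites inserted into the cyclically ordered set $S$, with invariant functions $y_k$ and invariant units $u_k$.
\end{itemize}
Put $m_k=u_k\prod x_s$, the product being over the $s$ between the sites $k$ and $k+1$. We require:

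(a) $D'_s$ passes through $o$ only for $s\in S$, and then it is $\{x_s=0\}$. The $C_l'$ and the exceptional divisors through $o$ are defined by distinct invariant coordinates, denoted by $c$ and $t$ respectively, and
$f=\text{unit}\cdot\prod c\,/\,(\prod x_s\prod t)$.

(b) $\cH'$ is defined by $\Theta(y,m)$. For $P=(i,j)$ with $i,j\in S$ we have $Z'_P=\{x_i=x_j=K_P=0\}$, where $K_P$ is formed from the sites between $i$ and $j$.

A presentation is \emph{reduced} if $S\ne\emptyset$, consecutive sites are separated by elements of $S$, all $u_k=1$, and the $x,c,t,y$ are part of a coordinate system centered at $o$. We call $o$ \emph{good} if it has a reduced presentation, or if (a) holds with $S=\emptyset$ and $\cH'$ is $\{y_1=0\}$ or $\{y_1y_2=y_3^2\}$ in coordinates independent of the $c,t$.
\end{defn}

A \emph{block} of a presentation is a maximal run of sites not separated by $S$. We call it \emph{singular} if $K_B(o)=0$.

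\begin{lem}\label{lem:reduce}
Suppose that $S\ne\emptyset$, and that the $x,c,t$ and the $K_B$ of the singular blocks have independent differentials at $o$. Then there is a reduced presentation, with one site for each singular block.
\end{lem}
\begin{proof}
The matrix product in $\Theta$ consists of invertible matrices $g_B$ separated by factors $N(m)$ with $m(o)=0$. Since $\Theta(o)=\prod K_B(o)$, there is a singular block. Let $L(h)$ and $R(h)$ be the lower and upper unipotent matrices with entry $h$. Then
\[
N(m)L(h)=L(m^2h)N(m),\qquad R(h)N(m)=N(m)R(m^2h).
\]

For a nonsingular block write $g_B=L\delta R$ with $\delta$ diagonal. Move $L$ into the preceding block and $\delta R$ into the following one. The block disappears and the two adjacent factors $N$ merge.

When only singular blocks remain, write each in turn as $g'R$ with $g'_{22}=0$, and move $R$ into the following block. This does not change the second row of the latter. Each block is now a unit times $J(y)N(u)$ with $u$ a unit. We absorb the units $u$ and $u_k$ into the $x_s$. With a suitable choice of one sign, $\Theta$ has changed only by a unit.

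These moves change the upper left entry of a remaining block only by units and multiples of the $x_s^2$. So independence is preserved. On $\{x_i=x_j=0\}$, they multiply the product between $i$ and $j$ by a lower triangular matrix on the left and an upper triangular matrix on the right. So $K_P$ changes there by a unit, and (b) is preserved.
\end{proof}

\begin{prop}\label{pro:start}
Every point of $\cH\cap D$ on $T$ is good.
\end{prop}
\begin{proof}
Let $S$ be the set of edges with $\beta_s=0$, and take the vertices as sites. For a block $B$, let $\nu_B$ be the one-parameter subgroup with weights $1,-1,1,\dots$ on $B$ and $0$ elsewhere. It does not fix the point, so some $\gamma_l$ in $B$ is nonzero. Fixing one such $\gamma_l$ in each block, and all nonzero $\beta_l$, gives a slice. The residual group consists of one sign for each block. It acts through $G_S$ on the $x_s=\beta_s$. This is a presentation.

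Different blocks involve different variables, and the differential of a semi-invariant vanishing at the point is zero along the orbit. So it remains to show that, for singular $B$, the differential $dK_B$ on $\CC^{2n}$ is not a combination of the $d\gamma_l$. Up to a nonzero factor,
\[
dK_B=\sum w_l^2\,d\gamma_l+2\sum w_lw_{l+1}\,d\beta_l ,
\]
where $w$ spans $\ker A_B$. The vector $w$ has nonzero end entries and no two consecutive zeros.

Suppose that all $w_lw_{l+1}$ vanish. Then $|B|$ is odd and $w$ is supported exactly on the odd positions of $B$. The equation $A_Bw=0$ forces $\gamma_l=0$ at these positions. Hence every nonzero coordinate of the point has $\nu_B$-weight at most $0$, while $\langle\theta,\nu_B\rangle>0$. This contradicts semistability.
\end{proof}

In a reduced presentation $K_P$ is congruent to a product of $y$'s modulo the $x_s$. Also $K_{(i,j)}$ and $K_{(j,i)}$ have no variable in common. Hence, at a general point of any component of $Z_{(i,j)}$, only $\beta_i,\beta_j$ vanish among the $\beta_l$, and $A_{(j,i)}$ is invertible.

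\begin{lem}\label{lem:parity}
Over a general point of a component of $Z_P$, the covering $\cY\to\cH$ has two points if $P$ is odd, and one point if $P$ is even.
\end{lem}
\begin{proof}
The corank is one, and the two solutions $\pm\xi$ are supported on $P$. Modulo $\pm1$, the stabilizer of $A$ is generated by the element which is $1$ on $P$ and $-1$ elsewhere. It multiplies $\xi$ by $(-1)^{n-|P|}$.
\end{proof}

\subsection{Blowing-ups}
List the odd arcs in order of non-decreasing length. In this order, blow up the reduced strict transform of each $Z_P$, and normalize.

\begin{prop}\label{pro:step}
After each step the following hold.

1) Every point of $\cH'\cap D'$ is good, and $Z'_P=\emptyset$ for all arcs treated so far.

2) $K_{T'}+\cH'+D'\sim0$.

3) Every component of the intersection of $\cH'$ with the new exceptional divisor dominates a component of the center.
\end{prop}
\begin{proof}
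We use induction, starting from Proposition \ref{pro:start} and (\ref{eq:K}). Let $P=(i,j)$ be the next arc, and take a reduced presentation at a point $o$ of the center.

There is exactly one site between $i$ and $j$. There is at least one, as $K_P(o)=0$. If there were two, some $s\in S$ would separate them. One of $(i,s)$ and $(s,j)$ would be a shorter odd arc $P_1$ containing a site. Then $o\in Z'_{P_1}$, which is impossible.

Let $y$ be the coordinate of this site. The ideal of the center consists of the invariants in $(x_i,x_j,y)$. It contains $x_i^2,x_j^2,y$ and is contained in $(x_i^2,x_ix_j,x_j^2,y)$. So the normalized blow-up is the toric star subdivision with weights $(\frac12,\frac12,1)$:
\[
x_i=\sqrt t\,x_i',\qquad x_j=\sqrt t\,x_j',\qquad y=t\,y' .
\]
Its charts $x'_i=1$, $x_j'=1$ and $y'=1$ are quotients of affine space by $G_{S\setminus i}$, $G_{S\setminus j}$ and $G_S$, respectively. These groups fix $t$ and $y'$.

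The identity
\[
N(\sqrt t)\,J(ty')\,N(\sqrt t)=t\,J(y')
\]
shows that $\Theta=t\Theta'$, where $\Theta'$ is the same expression in the primed variables. Likewise $K_Q=tK'_Q$ or $K_Q=K'_Q$ for every arc $Q$. Neither $\Theta'$ nor $K'_Q$ involves $t$, so they give the strict transforms as in (b). Since $x_ix_j=tx_i'x_j'$, (a) is preserved. The strict transform of $Z_P$ is empty, because $x'_i,x'_j,y'$ have no common zero.

Let $o'$ be a point over $o$ on the strict transform of $\cH$. We use the chart $y'=1$ only if $x_i'=x_j'=0$ at $o'$. In that case our site is a nonsingular block by itself. Remove from $S$ those of $i,j$ for which $x'\ne0$ at $o'$.

If the new set is nonempty, we have a presentation at $o'$. For a singular block $B$ with last site $k$, the function $y_k$ is a coordinate of the chart which occurs in no other block. Moreover $\partial K_B/\partial y_k\ne0$ at $o'$, since $g_B$ is invertible. So Lemma \ref{lem:reduce} applies. If the new set is empty, then $S=\{i,j\}$ and $r\le2$. In the chart $x_i'=1$ the equation is $y'-2x_j'$ or $y'y_2-(1+x_j')^2$, so $o'$ is again good. This proves 1).

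The form $\frac{y}{\Theta}\,d\log x_i\wedge d\log x_j\wedge d\log y$ keeps its shape, because $y/\Theta=y'/\Theta'$. This proves 2).

For 3), we work before taking the finite quotient. The exceptional divisor is the product of the center with $\PP(1,1,2)$. A non-dominant component of $\{\Theta'=0\}$ would give a common factor of the coefficients of $\Theta'$ as a polynomial in $x_i',x_j',y'$. But the coefficients of $y'$ and $x_i'x_j'$ are $K_{(j,i)}$ and $-2\prod_{s\ne i,j}x_s$, which are coprime.
\end{proof}

\subsection{The double covering}
From now on $T'$ is the result of all the blow-ups. Let $\cY'$ be the normalization of $\cH'$ in the function field of $\cY$.

\begin{prop}\label{pro:smooth}
$\cY'$ is smooth, and the pull-back of $D'$ is anticanonical. Over $D'$, the functions $x,c,t$ are part of a coordinate system on $\cY'$.
\end{prop}
\begin{proof}
In a reduced presentation on $T'$, no odd arc with ends in $S$ contains a site. If $r\ge2$, we could choose $i,j\in S$ such that both $(i,j)$ and $(j,i)$ contain a site. One of them is odd, so $r=1$. If $|S|\ge3$, two elements of $S$ bound an even arc which avoids the site. Its complement is odd, so $|S|\le2$.

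Thus $\cH'=\{y_1=2\prod x_s\}/G_S$. This is smooth for $|S|=1$. For $|S|=2$ it is $(\CC^2/\pm1)\times\CC^{n-3}$, singular along $Z'_Q$ for an even arc $Q$. Including the good points with $S=\emptyset$, we see that $\cH'$ is everywhere smooth or of this type. No component of its singular locus lies in an exceptional divisor. A general singular point is therefore either a corank two point outside $D$, or a general point of an even $Z_Q$. In both cases it has a single preimage, by Lemmas \ref{lem:cover} and \ref{lem:parity}.

The covering $\cY'\to\cH'$ is unramified in codimension one. Indeed, at a general point of $\cH\cap D_l$ the corank is one and the stabilizer is $\pm1$. For the exceptional divisors we use Proposition \ref{pro:step} 3). By Lemma \ref{lem:parity} the covering is locally trivial near a general point of an odd $Z_P$, and so is its pull-back.

By purity, $\cY'$ is \'etale over the smooth locus of $\cH'$. Near a singular point the covering is nontrivial, so it is $\CC^2\times\CC^{n-3}\to(\CC^2/\pm1)\times\CC^{n-3}$. This proves the first and last claims. The second follows from Proposition \ref{pro:step} 2) by adjunction.
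\end{proof}

\begin{thm}\label{thm:Y}
There is a simply connected smooth projective variety $Y^*$ with trivial canonical bundle which is birational to $Y_{sp}$.
\end{thm}
\begin{proof}
Let $\bar Y\subset\cY'$ be the member $f=a^{-n}$ of the anticanonical pencil spanned by the pull-backs of $C'$ and $D'$. Away from $D'$ it is smooth and isomorphic to an open part of $Y_{sp}$, by Lemma \ref{lem:interior}. Over $D'$ it is given by $\prod c=\prod x_s\prod t$, after absorbing a unit. This is $V_\Pi\times\CC^k$ with $\Pi$ a product of two simplices. Its toric divisors are the intersections of a $C'_l$ with a $D'_s$ or with an exceptional divisor. Lemma \ref{lem:pull} now gives a projective crepant resolution $Y^*\to\bar Y$. It is simply connected by Proposition \ref{pro:sing}.
\end{proof}

As before, the $Y^*$ form a smooth projective family as $a$ varies. They are defined over $\QQ$ when $a\in\QQ$.

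\section{\textbf{Hodge numbers of $Y^*$}}

We compare $Y^*$ with $X^*$ by $p$-adic integration, in the manner of \cite{Ba2}. Counting on the universal bilinear equation was used for Pfaffian double mirrors in \cite{BL}. We need three known results.

\smallskip
(W) If a smooth projective $d$-fold $V$ over $\QQ_p$ has good reduction, and $\omega$ generates the canonical bundle of the model, then $\int_{V(\QQ_p)}|\omega|=p^{-d}\#V(\FF_p)$ (Weil; see \cite{Ba2}).

(I) Smooth projective varieties over $\QQ$ with equal numbers of points modulo almost all primes have equal Hodge numbers \cite{It}.

(A) Let $\phi:V\to\mathbb A^n$ be a morphism over $\QQ_p$, with $V$ open in an affine space. Suppose that $\phi^{-1}(0)$ has codimension $n$ and rational singularities. For every compact open $\Omega\subset V(\QQ_p)$,
\[
\lim_{N\to\infty}p^{nN}\vol\{x\in\Omega\mid\phi(x)\equiv0\bmod p^N\}=\int_{\Omega\cap\phi^{-1}(0)^{sm}}|dx/d\phi|<\infty .
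\]
This is the continuity theorem for push-forward measures of \cite[Sect.~3]{AA}.
\smallskip

We may take $a=b=1/3$, which satisfies (\ref{eq:dis}). Let $p$ be a large prime and $\omega$ the residue $d$-form on $U_{sp}$. It induces nonzero rational multiples of the volume forms of $\cX$ and $Y^*$, and these constants are $p$-adic units.

At a corank one point let $\Delta\in\QQ_p^*/\QQ_p^{*2}$ be the class of any nonzero diagonal cofactor of $A_\lambda$. For the four characters $\chi$ of $\QQ_p^*/\QQ_p^{*2}$, put
\[
I_\chi=\int_{U_{sp}(\QQ_p)}\chi(\Delta)\,|\omega| .
\]
Such a point has two rational preimages in $Y_{sp}$ if $\Delta=1$, and none otherwise. Proper subvarieties have measure zero, so (W) gives
\begin{equation}\label{eq:count}
p^{-d}\#Y^*(\FF_p)=\frac12\sum_\chi I_\chi,\qquad I_1=p^{-d}\#\cX(\FF_p).
\end{equation}
Let $\tilde X^{\sigma}$ be the twist of $\cX$ by $\sigma$ and the unramified quadratic extension of $\QQ_p$.

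\begin{prop}\label{pro:chi}
If $\chi$ is ramified, then $I_\chi=0$. If $\chi\ne1$ is unramified, then $I_\chi=p^{-d}\#\tilde X^\sigma(\FF_p)$.
\end{prop}
\begin{proof}
Let $K$ be the quadratic extension attached to $\chi$, with $\vol\mathcal O_K=1$. Put
\[
J_N=p^{nN}\vol\{z\in\mathcal O_K^n\mid{}^t\bar zA_lz\equiv0\bmod p^N\text{ for all }l\}.
\]
Let $J_N'$ be the contribution of the primitive $z$. Dividing the other $z$ by a uniformizer, we find $J'_N=J_N-J_{N-2}$ in the unramified case, and $J_N'=J_N-J_{N-1}$ in the ramified case. We evaluate $\lim J_N'$ in two ways.

In the unramified case, the primitive solutions of ${}^t\bar zA_lz=0$ form an $\mathcal O_K^*$-bundle over the rational points of the twist of $\Xsp$. By Proposition \ref{pro:sing}, (A) and (W),
\begin{equation}\label{eq:lim1}
\lim J_N'=(1-p^{-2})\,p^{-d}\#\tilde X^\sigma(\FF_p).
\end{equation}
In the ramified case, a primitive solution modulo $p$ would reduce to a nontrivial common zero of the quadrics $u_l(u_l+2au_{l+1})$ over $\FF_p$. This forces $(-2a)^n\equiv1$. So $J_N'=0$ for large $p$.

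For the second evaluation let $\psi$ be a character of $\QQ_p$ with kernel $\ZZ_p$. The Gauss integral $\int_{\mathcal O_K}\psi(hz\bar z)\,dz$ equals $1$ for $|h|\le1$, and $\kappa\chi(h)|h|^{-1}$ for $|h|>1$. Here $\kappa$ is a nonzero constant, equal to $1$ in the unramified case. By Fourier inversion,
\[
J_N-J_{N-1}=\int_{\lambda\text{ primitive}}G_N(\lambda)\,d\lambda,\qquad
G_N(\lambda)=p^{nN}\int_{\mathcal O_K^n}\psi(p^{-N}\,{}^t\bar zA_\lambda z)\,dz .
\]
Diagonalize $A_\lambda$ over $\ZZ_p$. Let $r$ be the number of diagonal entries divisible by $p^N$, and let $c$ be the product of the others. Then
\[
G_N=\kappa^{n-r}\chi(p)^{N(n-r)}\chi(c)\,p^{Nr}|c|^{-1}.
\]

Since $n$ is odd, the region $r=0$ does not contribute to $J'_N$. In the unramified case this follows from $G_{N-1}=(-1)^{n-r}p^{-r}G_N$. In the ramified case it follows by multiplying $\lambda$ by a nonsquare unit.

The congruence $A_\lambda w\equiv0\bmod p^N$ has $(1-p^{-r})p^{Nr}|c|^{-1}$ primitive solutions modulo $p^N$. Hence
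\[
J_N'=p^{nN}\int_{\lambda,w\text{ primitive},\ A_\lambda w\equiv0\,(p^N)}\varepsilon_N\,d\lambda\,dw ,
\]
where $\varepsilon_N$ is bounded independently of $N$. For $r=1$ we have $\varepsilon_N=\kappa'\chi(c)/(1-p^{-1})$, with $\kappa'=1+p^{-1}$ in the unramified case and $\kappa'=\kappa^{n-1}$ in the ramified case.

Apply (A) to $\phi=A_\lambda w$, as Proposition \ref{pro:sing} allows. Near a solution of corank one, some diagonal cofactor has constant valuation and square class. So there $r=1$ and $\chi(c)=\chi(\Delta)$ for large $N$. The solutions of higher corank form a compact set of measure zero. By (A) and the boundedness of $\varepsilon_N$, small compact open neighborhoods of this set contribute arbitrarily little in the limit. Rescaling $\lambda$ and $w$ by units gives a factor $(1-p^{-1})^2$. Therefore
\[
\lim J_N'=(1-p^{-1})\,\kappa'\,I_\chi .
\]
Comparison with the first evaluation proves both claims.
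\end{proof}

\begin{thm}\label{thm:hodgeY}
$Y^*$ and $X^*$ have the same Hodge numbers. In particular $Y^*$ is a Calabi-Yau manifold.
\end{thm}
\begin{proof}
Since $\sigma$ is free, $\#X^*(\FF_p)=\frac12\bigl(\#\cX(\FF_p)+\#\tilde X^\sigma(\FF_p)\bigr)$. By (\ref{eq:count}) and Proposition \ref{pro:chi}, this equals $\#Y^*(\FF_p)$ for all large $p$. Now apply (I).
\end{proof}

\section{\textbf{Crepant resolutions of $Y_{sp}$ and the derived equivalence}}

\subsection{An orbifold group of order eleven}
Let $n=5$. Define $\tilde X_K\subset\PP^4\times\PP^4$ by
\[
g_l={}^tzB_lw=z_{l-1}w_{l-1}+a\,z_{l+1}w_l+b\,z_lw_{l+1}=0\qquad(l\in\ZZ_5).
\]
For $a=b=1$ the $B_l$ are the polar quadrics of the Klein cubic $\sum x_l^2x_{l+1}$. Put $B_y=\sum y_lB_l$ and $W={}^tzB_yw$. The group $G=\{\eta\mid\eta^{11}=1\}$ acts by multiplying $y_l,z_l,w_l$ by $\eta^{(-2)^l}$, and it preserves $W$.

\begin{prop}\label{pro:klein}
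Under (\ref{eq:dis}), $\tilde X_K$ is a smooth threefold. If $a=b$, the quadrics $B_l$ have no base point.
\end{prop}
\begin{proof}
We show that $W$ has no critical point with $y,z,w$ all nonzero. At such a point put $\fa_l=ay_lz_{l+1}w_l$, $\fb_l=by_lz_lw_{l+1}$ and $\fc_l=y_{l+1}z_lw_l$. Then
\[
\fa_{l-1}+\fb_l+\fc_l=\fa_l+\fb_{l-1}+\fc_l=\fa_l+\fb_l+\fc_{l-1}=0 .
\]
On the Fourier mode $\zeta$, with $\zeta^5=1$, this system has determinant $(\zeta-1)^2(\zeta+2)$. So the three sequences are constant. Since $\fa^5=a^5\fc^5$ and $\fb^5=b^5\fc^5$, they vanish by (\ref{eq:dis}).

The rest of the argument is symmetric in $y,z,w$. Suppose that two supports meet, say $z_0w_0\ne0$. By $g_1=0$ we may assume that $z_2w_1\ne0$. From $\fc_0=\fb_0=0$ we get $y_1=y_0=0$. The derivatives of $W$ with respect to $z_1,w_2,z_4$ then give $y_2=0$, $y_3=0$ and $y_4=0$ in turn. This is impossible, so the supports are disjoint.

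If one of $z_{l+1}w_l$ and $z_lw_{l+1}$ were nonzero, then $g_l=0$ would make both nonzero, contrary to disjointness. So the three supports are also pairwise non-adjacent. This cannot happen on a pentagon.

At a base point $x$, the five vectors $B_lx$ are orthogonal to $x$. So $B_yx=0$ for some $y\ne0$, and $(y,x,x)$ would be a critical point.
\end{proof}

For $a=b$ the linear system of the $B_l$ is therefore regular in the sense of \cite[Prop.~2.1]{HT1}. Let $X_K=\tilde X_K/\langle\sigma\rangle$ and $Y_K$ be its Reye congruence and its double symmetroid. Both are smooth Calabi-Yau threefolds \cite{HT1}, \cite{HT3}. Since $|G|$ is odd, the action of $G$ lifts uniquely to $Y_K$. The monomial maps below are of the kind used to compare Berglund-H\"ubsch mirrors (see \cite{Sh}).

\begin{prop}\label{pro:bir}
$\tilde X_K/G$ is birational to $\Xsp$. For $a=b$, the quotients $X_K/G$ and $Y_K/G$ are birational to $X^*$ and $Y_{sp}$, respectively.
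\end{prop}
\begin{proof}
Put $z'_l=z_lz_{l+1}w_l$ and $w'_l=z_lw_lw_{l+1}$. This map is $G$-invariant, commutes with $\sigma$, and satisfies
\[
f_l(z',w')/(z'_lw'_l)=g_{l+1}(z,w)/(z_lw_l).
\]
Identify the lattice of the torus of $\PP^4$ with $\ZZ[\zeta]$, where $\zeta$ is a primitive fifth root of unity. The map has matrix $\left(\begin{smallmatrix}1+\zeta&1\\1&1+\zeta\end{smallmatrix}\right)$. Its determinant $\zeta(\zeta+2)$ has norm $11$. So the map of tori is the quotient by $G$, which proves the claims for $\tilde X_K$ and $X_K$.

Likewise $\lambda_l=y_l^2y_{l+1}$ is the quotient by $G$ on the torus of $\PP^4$. With $\delta=\operatorname{diag}(y_l)$ we have $A_\lambda=\delta B_y\delta$. Hence $\xi\mapsto\det(\delta)\delta^{-1}\xi$ identifies $Y_K$ with the pull-back of $Y_{sp}$ over this torus.
\end{proof}

\begin{thm}\label{thm:FM}
For $n=5$, $Y_{sp}$ has a projective crepant resolution. Every such resolution has Hodge numbers $(26,1)$ and is derived equivalent, but not birational, to $X^*$.
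\end{thm}
\begin{proof}
The canonical threefold $Y_{sp}$ has a projective crepant model with $\QQ$-factorial terminal singularities \cite[Sect.~6.3]{KM}. This is a minimal model birational to the smooth $Y^*$. Birational minimal threefolds have the same analytic singularities \cite{Ko}, so it is smooth. Birational Calabi-Yau threefolds have the same Hodge numbers and fundamental group, and are derived equivalent \cite{Br}. By Main Result 2, it remains to show that $D^b(X^*)\simeq D^b(Y^*)$.

The main theorem of \cite{HT3} states that, for a regular system, the ideal sheaf of a natural incidence correspondence gives an equivalence $D^b(X_K)\simeq D^b(Y_K)$. The correspondence is the restriction of a $GL_5$-invariant subscheme, so this kernel is $G$-linearized. It therefore induces an equivalence of the equivariant derived categories \cite{Pl}.

By Proposition \ref{pro:bir}, $G$ preserves the holomorphic three-forms. By the McKay correspondence \cite{BKR}, the two equivariant categories are then the derived categories of projective crepant resolutions of $X_K/G$ and $Y_K/G$. These resolutions are birational to $X^*$ and $Y^*$, and \cite{Br} completes the proof.
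\end{proof}

\begin{rem*}
The mirror which \cite{HT2} obtains with a trivial orbifold group is thus also a $\ZZ_{11}$-orbifold of a smooth member of the original family. The group has ten fixed points on $\tilde X_K$, and five on each of $X_K$ and $Y_K$. Each fixed point contributes five exceptional divisors. This accounts for $52=2+50$ and $26=1+25$.
\end{rem*}

\subsection{Higher dimensions}

\begin{prop}\label{pro:no}
For odd $n\ge13$, $Y_{sp}$ has no crepant resolution.
\end{prop}
\begin{proof}
Let $\lambda_l=0$ exactly for $l=4,6,10,n$. Then $A_\lambda$ splits into blocks of sizes $4,2,4,n-10$. The first has determinant $-a^2\lambda_1\lambda_3^2(\lambda_2-a^2\lambda_1)$. Take $\lambda_2=a^2\lambda_1$, $\lambda_8=a^2\lambda_7$, and the other coordinates general. Then only the first and third blocks are singular. Their determinants and the four vanishing $\lambda_l$ have independent differentials.

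The matrix reduction in Lemma \ref{lem:reduce} does not use the group, and it gives the local equation
\[
y_1y_2=(x_1x_2+x_3x_4)^2
\]
for $H_{sp}$. This germ has the double covering
\[
\{\xi_1\xi_2=x_1x_2+x_3x_4\}\times\CC^{n-7},\qquad y_k=\xi_k^2 ,
\]
which is \'etale in codimension one and has simply connected smooth locus. So it is the only connected normal double covering which is \'etale in codimension one. By Lemma \ref{lem:cover} it is the germ of $Y_{sp}$.

This germ is singular, terminal and factorial. A crepant resolution would be small, and a factorial variety has no nontrivial small modification.
\end{proof}

\begin{thebibliography}{BKR}
\bibitem[AA]{AA} A. Aizenbud and N. Avni, \textit{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016), 245--316.
\bibitem[Ba1]{Ba1} V. Batyrev, \textit{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in Integrable Systems and Algebraic Geometry, World Scientific (1998), 1--32.
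\bibitem[Ba2]{Ba2} V. Batyrev, \textit{Birational Calabi-Yau $n$-folds have equal Betti numbers}, in New Trends in Algebraic Geometry, Cambridge Univ. Press (1999), 1--11.
\bibitem[BB]{BB} V. Batyrev and L. Borisov, \textit{Mirror duality and string-theoretic Hodge numbers}, Invent. Math. 126 (1996), 183--203.
\bibitem[BL]{BL} L. Borisov and A. Libgober, \textit{Stringy $E$-functions of Pfaffian-Grassmannian double mirrors}, Algebr. Geom. 6 (2019).
\bibitem[Br]{Br} T. Bridgeland, \textit{Flops and derived categories}, Invent. Math. 147 (2002), 613--632.
\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, \textit{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.
\bibitem[DK]{DK} V. Danilov and A. Khovanskii, \textit{Newton polyhedra and an algorithm for computing Hodge-Deligne numbers}, Math. USSR Izv. 29 (1987), 279--298.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \textit{Stratified Morse Theory}, Springer (1988).
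\bibitem[HT1]{HT1} S. Hosono and H. Takagi, \textit{Mirror symmetry and projective geometry of Reye congruences I}, J. Algebraic Geom. 23 (2014), 279--312.
\bibitem[HT2]{HT2} S. Hosono and H. Takagi, \textit{Determinantal quintics and mirror symmetry of Reye congruences}, Comm. Math. Phys. 329 (2014), 1171--1218, arXiv:1208.1813.
\bibitem[HT3]{HT3} S. Hosono and H. Takagi, \textit{Double quintic symmetroids, Reye congruences, and their derived equivalence}, J. Differential Geom. 104 (2016), arXiv:1302.5883.
\bibitem[It]{It} T. Ito, \textit{Birational smooth minimal models have equal Hodge numbers in all dimensions}, arXiv:math/0209269.
\bibitem[Ko]{Ko} J. Koll\'ar, \textit{Flops}, Nagoya Math. J. 113 (1989), 15--36.
\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press (1998).
\bibitem[Pl]{Pl} D. Ploog, \textit{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007), 62--74.
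\bibitem[Re]{Re} J. V. Rennemo, \textit{The homological projective dual of $\mathrm{Sym}^2\PP(V)$}, Compos. Math. 156 (2020), arXiv:1509.04107.
\bibitem[Sh]{Sh} M. Shoemaker, \textit{Birationality of Berglund-H\"ubsch-Krawitz mirrors}, Comm. Math. Phys. 331 (2014), 417--429.
\bibitem[Su]{Su} S. Sullivant, \textit{Compressed polytopes and statistical disclosure limitation}, Tohoku Math. J. 58 (2006), 433--445.
\bibitem[Ta]{Ta} S. Takayama, \textit{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003), 825--836.
\end{thebibliography}

\end{document}
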